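\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assertion}{Assertion}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{subsection}

\newcommand{\kp}{\varkappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Classification of isoenergy flows up to conjugacy and smooth orbital equivalence for the Kovalevskaya integrable case on the Lie algebra so(4)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The integrable top of S.\,V.~Kovalevskaya \cite{Kow} is a Hamiltonian system on the dual of the Lie algebra $e(3)$. I.\,V.~Komarov \cite{Kom} showed that it remains integrable when the bracket is deformed by a parameter $\kp$. For $\kp>0$ the algebra becomes $so(4)$. Following \cite{Kib}, we speak of the \emph{classical case} if $\kp=0$ and of the \emph{compact case} if $\kp>0$.

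The bifurcations of Liouville tori were found by M.\,P.~Kharlamov \cite{Kh} in the classical case and by I.\,K.~Kozlov \cite{Koz} in the compact case. The foliation of a nonsingular isoenergy surface into tori and singular leaves is described, up to Liouville equivalence, by its Fomenko--Zieschang invariant, or marked molecule (see \cite{BF}). A.\,V.~Bolsinov, P.~Richter and A.\,T.~Fomenko \cite{BRF} found ten such invariants in the classical case. The compact case was settled by V.\,A.~Kibkalo.

\begin{theorem}[V.\,A.~Kibkalo \cite{Kib}]\label{T:Kib}
The connected components of the nonsingular isoenergy surfaces of the compact case fall into exactly $27$ Liouville equivalence classes $L_1,\dots,L_{27}$.
\end{theorem}

Kibkalo also determined the topological types of these surfaces \cite{KibTop} and treated the algebra $so(3,1)$ \cite{Kib31}. All these results concern the foliation and not the motion along its leaves. For the flows there are finer relations \cite{BF}. Two flows are \emph{orbitally equivalent} if some homeomorphism takes the oriented trajectories of one to those of the other. They are \emph{smoothly orbitally equivalent} if this map can be chosen to be a $C^\infty$-diffeomorphism, and \emph{topologically conjugate} if it can be chosen to preserve time. For example, the Euler top and the geodesic flow on an ellipsoid are orbitally equivalent. However, A.\,V.~Bolsinov and H.~Dullin \cite{BD} showed that this equivalence cannot be made smooth, and O.\,E.~Orel \cite{Orel} showed that the two flows are not conjugate. We know of no classification of the Kovalevskaya flows under these relations, even for $\kp=0$.

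We strengthen Theorem~\ref{T:Kib} in two steps. First, its classes are invariants of the trajectories alone, with no exceptional parameter values.

\begin{theorem}\label{T:nonres}
Let $\kp\ge0$. On every one-parameter family of Liouville tori in every nonsingular isoenergy surface the rotation function is nonconstant. Every orbital equivalence between components of such surfaces preserves the Liouville foliation. In particular, flows from different classes $L_i$ are never orbitally equivalent.
\end{theorem}

Second, we classify the flows inside these classes. Let $a,b$ be the values of the Casimir functions and let $h$ be the energy. By scaling we always assume that either $\kp=1$, or $\kp=0$ and $a=1/2$.

\begin{theorem}\label{T:main}
Let $Q$ and $\tilde Q$ be connected components of nonsingular isoenergy surfaces with parameters $(\kp,a,b,h)$ and $(\tilde\kp,\tilde a,\tilde b,\tilde h)$. The following conditions are equivalent:

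1) the flows on $Q$ and $\tilde Q$ are topologically conjugate, possibly after multiplying time by a constant;

2) $(\kp,a,|b|,h)=(\tilde\kp,\tilde a,|\tilde b|,\tilde h)$.

\noindent If the molecule of $Q$ contains a saddle atom, they are also equivalent to the condition

3) the flows on $Q$ and $\tilde Q$ are smoothly orbitally equivalent.
\end{theorem}

\begin{corollary}\label{C:main}
In the compact case the triple $(a,|b|,h)$ is a complete invariant of topological conjugacy in all $27$ classes. It is a complete invariant of smooth orbital equivalence in the $25$ classes other than $L_1$ and $L_{10}$. Under the corresponding relation, each of these classes splits into a three-parameter family of inequivalent flows.
\end{corollary}

The classes $L_1$ and $L_{10}$ have molecules $A$---$A$. The hypothesis on a saddle atom cannot be dropped: in $L_1$ condition 3) does not imply 2) (Assertion~\ref{A:sharp}). We do not list the smooth orbital classes inside $L_1$ and $L_{10}$, and we do not classify the flows up to merely continuous orbital equivalence.

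The proof consists of the following steps.
\begin{enumerate}
\item The frequencies of the motion are expressed through periods of the genus two Kovalevskaya curves. We show that on each energy level this family of curves has Zariski dense monodromy in $Sp_4$ (Assertion~\ref{A:mon}).
\item Each of the conditions 1), 3) gives two independent relations between the periods of two such families. This forces the families of Jacobians to be isogenous (Assertion~\ref{A:isog}).
\item The expansion of the periods at infinity recovers the parameters from the isogeny class (Assertion~\ref{A:recover} and Table~\ref{Tab}).
\end{enumerate}

Separation of variables on $so(4)$ is due to I.\,V.~Komarov and V.\,B.~Kuznetsov \cite{KK}. Picard--Fuchs equations were applied to the classical top in \cite{DRV}. The fact that saddle atoms carry additional smooth invariants underlies \cite{Bol,BD}. The transcendence argument in step 2 is a special case of the Ax--Schanuel theorem of D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag and J.~Nagloo \cite{BCFN}, which develops the method of J.~Ax \cite{Ax}. We reproduce that argument in the form needed here.

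\section{Statement of the problem}

\subsection{The systems and their isoenergy surfaces}

On $\RR^6(\mathbf J,\mathbf x)$ consider the bracket
\[
\{J_i,J_j\}=\ep_{ijk}J_k,\qquad \{J_i,x_j\}=\ep_{ijk}x_k,\qquad \{x_i,x_j\}=\kp\,\ep_{ijk}J_k,
\]
with Casimir functions $f_1=|\mathbf x|^2+\kp|\mathbf J|^2$ and $f_2=\langle\mathbf x,\mathbf J\rangle$. The system $\dot f=\{f,H\}$ and its integral $K$ are given by
\[
H=J_1^2+J_2^2+2J_3^2+2x_1,\qquad K=(J_1^2-J_2^2-2x_1+\kp)^2+(2J_1J_2-2x_2)^2 .
\]
The constant multiplying $x_1$ in \cite{Kib} has been absorbed into $\mathbf x$. The scaling $(\mathbf J,\mathbf x)\mapsto(c\mathbf J,c^2\mathbf x)$ changes $(\kp,a,b,h)$ to $(c^2\kp,c^4a,c^3b,c^2h)$ and multiplies time by a constant. This gives the normalization used in the introduction. We do not treat $\kp<0$.

For $a>2\sqrt\kp\,|b|$ the set $M_{a,b}=\{f_1=a,\ f_2=b\}$ is a four-dimensional symplectic leaf. In particular, $a>0$ throughout. The compact surface $Q_{a,b,h}=M_{a,b}\cap\{H=h\}$ is \emph{nonsingular} if its image under $(H,K)$ avoids the singular points of the bifurcation diagram and is transversal to its arcs. Such a surface contains no equilibria, and $K$ is a Bott function on it whose critical manifolds are circles \cite{BRF,Koz,Kib}.

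\begin{remark}\label{R:excl}
The following levels are singular, and so are excluded from now on:
\[
\kp=1,\ a=2,\ h=3;\qquad\qquad \kp=0,\ b=h=0 .
\]
The first contains the equilibrium $\mathbf J=(b,\sqrt{1-b^2},0)$, $\mathbf x=(1,0,0)$. The second passes through the point of tangency of the bifurcation curves $k=4a$ and $k=h^2+4a$.
\end{remark}

\subsection{Known results on the Liouville foliations}\label{s:known}

Kibkalo \cite{Kib} numbers the molecules of the surfaces $Q_{a,b,h}$ from $1$ to $32$. Each occurs on an open set of triples $(a,b,h)$. Those without saddle atoms are $1,7,11$ (class $L_1$) and $13,31$ (class $L_{10}$). Thus Corollary~\ref{C:main} follows from Theorem~\ref{T:main}. In the classical case all the surfaces are connected. For $\kp=b=0$ the molecule is $A$---$A$ if $h<0$ and contains saddle atoms if $h>0$ \cite{BRF}.

\begin{lemma}\label{L:sym}
Under condition 2) of Theorem~\ref{T:main} the flows on $Q$ and $\tilde Q$ are conjugate by a linear map.
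\end{lemma}

\begin{proof}
The maps sending $(\mathbf J,\mathbf x)$ to
\[
(-J_1,-J_2,J_3,x_1,x_2,-x_3)\quad\text{and}\quad (J_1,-J_2,-J_3,x_1,-x_2,-x_3)
\]
commute with the flow and preserve $f_1$ and $H$. The first changes the sign of $b$. The second preserves $b$, and it remains to check that it interchanges the components of a disconnected surface.

Such a surface has two components and molecule $6$, $7$, $22$, $27$ or $31$ \cite{KibTop}. Put $u,v=a\mp\sqrt{a^2-4b^2}$. In the tables of \cite{Kib} these molecules lie to the right of the singular point $z_3$ if $u>2$, of $z_5$ if $u<2<v$, and of $z_{10}$ if $v<2$. In all three cases the abscissa of that point equals
\[
h_*=a+1-\min\{(r-1)^2:\ r\ge0,\ u\le 2r^2\le v\}.
\]
So $h>h_*$, and by openness this also holds when $u=2$ or $v=2$. On $M_{a,b}$ we have $|\mathbf x|^2(a-|\mathbf x|^2)\ge b^2$, that is, $u\le2|\mathbf x|^2\le v$. Hence $J_3=0$ implies $H=a-|\mathbf x|^2+2x_1\le h_*$. The two components are therefore given by $J_3>0$ and $J_3<0$.
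\end{proof}

\subsection{The Kovalevskaya curves}\label{s:curves}

Fix the parameters and put
\[
m=h-\kp,\qquad n=h-\kp/2,\qquad p=2\kp n-4a,\qquad \beta=4b^2,
\]
\[
P(t)=(t-m)^2-k,\qquad \varphi(t)=t\big((t-h)^2-k-p\big)-2\beta,\qquad \Phi=P\varphi .
\]
The polynomial
\begin{equation}\label{E:C}
C(t)=tP(t)-\varphi(t)=2\kp t^2-4at+2\beta
\end{equation}
does not depend on $k$. Its roots are simple, since $a^2>4\kp b^2$. For all but finitely many $k\in\CC$ the curve $\Gamma_k:\ y^2=-8\Phi(t)$ has genus two (see \S\ref{s:infty}). We write
\[
\omega=\frac{dt}{y},\qquad I_\gamma=\oint_\gamma\omega .
\]
Let $\Pi(k)$ be the $4\times4$ matrix of periods of $\omega,t\omega,t^2\omega,t^3\omega$ over a symplectic basis of cycles. Let $E$ be the field generated over $\CC$ by $k$ and the entries of a germ of $\Pi$. We use the following standard facts.

\begin{itemize}
\item[(F1)] The matrix $\Pi$ is a fundamental solution of a system $d\Pi/dk=\Omega(k)\Pi$ with rational coefficients, regular singularities and quasi-unipotent local monodromies. By Schlesinger's theorem, the transcendence degree of $E$ over $\CC(k)$ is the dimension of the Zariski closure of the monodromy group.
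\item[(F2)] (P.~Deligne \cite[\S\S4.1, 4.2]{Del}.) For a smooth projective family over a smooth algebraic curve, the identity component of the Zariski closure of the monodromy group is semisimple. The monodromy invariant part of the rational cohomology of a fibre is a Hodge substructure, and its Hodge decomposition does not depend on the fibre.
\end{itemize}

\section{Main results}

\subsection{Rotation functions and periods}

The flows of $H$ and $K$ define an action of $\RR^2$ on a Liouville torus $T_k\subset\{K=k\}$. To a cycle $\gamma\in H_1(T_k,\ZZ)$ there corresponds a period $(T_H(\gamma),T_K(\gamma))$ of this action. We need the separation of variables \cite{Kow,KK} in the following form, which is derived in \S\ref{s:sep}.

\begin{lemma}\label{L:sep}
If $\Gamma_k$ has genus two, there is an injective homomorphism $\gamma\mapsto\hat\gamma$ from $H_1(T_k,\ZZ)$ to $H_1(\Gamma_k,\ZZ)$, locally constant in $k$, such that
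\[
2T_K(\gamma)=\oint_{\hat\gamma}\omega,\qquad T_H(\gamma)=\oint_{\hat\gamma}(t-m)\,\omega .
\]
\end{lemma}

Choose a basis $\lambda,\mu$ of $H_1(T_k,\ZZ)$ and put $\Delta=T_H(\lambda)T_K(\mu)-T_H(\mu)T_K(\lambda)$. The frequencies of the flow of $H$ and its rotation function are
\begin{equation}\label{E:freq}
\nu_\lambda=\frac{T_K(\mu)}{\Delta},\qquad \nu_\mu=-\frac{T_K(\lambda)}{\Delta},\qquad \rho=\frac{\nu_\lambda}{\nu_\mu}=-\frac{I_{\hat\mu}}{I_{\hat\lambda}} .
\end{equation}

\subsection{Periods at infinity and monodromy}

Suppose that four roots of $\Phi$ form two close pairs. Let $\mathsf a_1,\mathsf a_2$ be the cycles surrounding these pairs, and complete them to a symplectic basis by $\mathsf b_1,\mathsf b_2$. Define holomorphic differentials $v_1,v_2$, a symmetric matrix $B$ and a column $A=(A_1,A_2)^T$ by
\begin{equation}\label{E:AB}
\oint_{\mathsf a_i}v_j=2\pi i\,\delta_{ij},\qquad B_{ij}=\oint_{\mathsf b_i}v_j,\qquad \omega=A_1v_1+A_2v_2 .
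\end{equation}
After rescaling $t$, this situation occurs as $k\to\infty$. There we put
\[
X,Y=\tfrac12(B_{11}-B_{22})\pm i(B_{12}+\pi i),\qquad Z=B_{11}+B_{22},\qquad W=-2\,\frac{A_1+iA_2}{A_1-iA_2}.
\]

\begin{assertion}\label{A:exp}
For a suitable choice of the cycles there is a local coordinate $q\sim k^{-1/2}$ on the double cover of a neighbourhood of $k=\infty$ such that
\[
Z=4\log(q/16)\quad(\kp=1),\qquad Z=8\log(q/4)\quad(\kp=0).
\]
The functions $X,Y,W$ are holomorphic in $q$. They have the form $X=X_1q+X_3q^3+O(q^4)$, and likewise for $Y$ and $W$, with the real coefficients listed in Table~\ref{Tab}.
\end{assertion}

This is proved in \S\ref{s:infty}.

\begin{assertion}\label{A:mon}
The monodromy group of the family $\Gamma_k$ is Zariski dense in $Sp_4(\CC)$. Hence $E$ has transcendence degree $11$ over $\CC$.
\end{assertion}

\begin{proof}
1. By (F2) the identity component $G$ of the closure is semisimple. The monodromy at infinity shows that its Lie algebra contains a nilpotent matrix of rank two. A proper semisimple subalgebra of $\mathfrak{sp}_4\cong\mathfrak{so}_5$ either annihilates a nonzero vector of the five-dimensional representation, or is the irreducible $\mathfrak{sl}_2$. The nonzero nilpotents of the latter have rank three in $\CC^4$.

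So if $G\ne Sp_4$, then over a finite cover of the base the primitive part of $H^2(\operatorname{Jac}\Gamma_k,\mathbb Q)$ has a nonzero invariant subspace. By (F2) this is a constant Hodge substructure. Its complexification does not contain $v_1\wedge v_2$, because $B$ is nonconstant. It is therefore of type $(1,1)$ and orthogonal to $v_1\wedge v_2$. This gives a nontrivial rational linear relation between $1,\tau_{11},\tau_{12},\tau_{22},\det\tau$, where $\tau=B/(2\pi i)$.

2. The terms with $\log^2q$ and $\log q$ show that the relation has the form $r_1(B_{11}-B_{22})+r_2B_{12}=\mathrm{const}$, with rational $(r_1,r_2)\neq(0,0)$. Thus $2r_1(X+Y)=ir_2(X-Y)$. The coefficients in Table~\ref{Tab} are real, so one of $X+Y$, $X-Y$ is $O(q^4)$.

3. Let $\kp=1$. Then $X_1+Y_1=-8a\ne0$ and $X_1-Y_1=-4n$. If $n=0$, then $X_3-Y_3=-10\beta-2a\ne0$.

Let $\kp=0$, so that $(h,\beta)\neq(0,0)$ by Remark~\ref{R:excl}. Then $X_1-Y_1=-4h$, and if $h=0$, then $X_3-Y_3=-10\beta\ne0$. Also $X_1+Y_1=-4(h+\beta)$, and if $h=-\beta$, then $X_3+Y_3=-14\beta-8\beta^3\ne0$. Each case contradicts item 2.
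\end{proof}

\begin{corollary}\label{C:indep}
Let $\omega_1,\omega_2$ be a basis of holomorphic differentials depending algebraically on $k$. Every polynomial over $\CC$ that vanishes identically on their eight periods is divisible by the Riemann bilinear form. In particular, the four periods of $\omega$ are algebraically independent over $\CC$. So are the four periods of $\omega_1,\omega_2$ over any two independent cycles.
\end{corollary}

\begin{proof}
A relation persists under a finite index subgroup of the monodromy group, and hence holds on an $Sp_4$-orbit. This orbit consists of all pairs of independent skew-orthogonal vectors. It is dense in the irreducible quadric defined by the bilinear form. In any basis of cycles this form involves all eight variables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:nonres}]
By \eqref{E:freq} and Corollary~\ref{C:indep}, the analytic function $\rho$ is nonconstant. So the tori which are closures of trajectories are dense in $Q$.

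Let $\psi:Q\to\tilde Q$ be an orbital equivalence. The function $\tilde K\circ\psi$ is constant on each of these tori, and by continuity on every Liouville torus. A singular leaf is connected and is a finite union of limits of tori, so the function is constant on it as well. The same applies to $\psi^{-1}$, and thus $\psi$ maps leaves onto leaves. The critical circles consist of the points near which the leaf is not a surface. So $\psi$ preserves them, together with their orientations. Hence the Fomenko--Zieschang invariants agree \cite{BF}, up to the orientation of $Q$, which is disregarded in \cite{Kib}.
\end{proof}

\subsection{Linked families of curves}

A tilde marks the objects attached to a second set of parameters.

\begin{definition}\label{D:link}
Two sets of parameters are \emph{linked} if $E$ and $\tilde E$ embed over $\CC$ in a differential field $(\mathcal K,\partial)$ with field of constants $\CC$ in such a way that:
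\begin{enumerate}
\item[(a)] $\partial$ restricts to nonzero $\mathcal K$-multiples of $d/dk$ on $E$ and of $d/d\tilde k$ on $\tilde E$;
\item[(b)] $I_{\gamma_2}/I_{\gamma_1}=\tilde I_{\tilde\gamma_2}/\tilde I_{\tilde\gamma_1}$ for some pairs of independent cycles $\gamma_1,\gamma_2$ and $\tilde\gamma_1,\tilde\gamma_2$;
\item[(c)] $E\cap\tilde E$ has transcendence degree at least two over $\CC$.
\end{enumerate}
\end{definition}

\begin{assertion}\label{A:link}
Suppose that condition 1) of Theorem~\ref{T:main} holds, or that condition 3) holds and the molecule of $Q$ has a saddle atom. Then the parameters are linked.
\end{assertion}

\begin{proof}
By Theorem~\ref{T:nonres} the equivalence $\psi$ maps a family of tori $T_k$ to a family $\tilde T_{f(k)}$, where $f$ is continuous and injective. In the bases $\lambda,\mu$ and $\psi_*\lambda,\psi_*\mu$ we have
\begin{equation}\label{E:rho}
\tilde\rho(f(k))=\rho(k).
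\end{equation}

1. Let $\psi$ be a conjugacy. Since $\tilde\rho$ is nonconstant, \eqref{E:rho} shows that $f$ is analytic near some point. Take for $\mathcal K$ the field of meromorphic germs at that point, with $\tilde k=f(k)$. A conjugacy preserves the frequencies up to a common constant factor, so $\nu_\lambda,\nu_\mu\in E\cap\tilde E$. They are algebraically independent by \eqref{E:freq} and Corollary~\ref{C:indep}.

2. Let $\psi$ be a smooth orbital equivalence, and let the tori $T_k$ approach a saddle leaf as $k\to k_0$. Take a noncritical point in the limit of these tori and a segment through it transversal to the leaf. Both $K$ and $\tilde K\circ\psi$ are smooth coordinates on this segment. Hence $f$ is $C^\infty$ up to $k_0$, and $f'(k_0)\ne0$.

Choose $N$ such that the $N$th powers $\mathcal T,\tilde{\mathcal T}$ of the local monodromies at $k_0$ and $f(k_0)$ are unipotent. Put $|k-k_0|=z^N$ and $|f(k)-f(k_0)|=\tilde z^N$. Then $\tilde z=zu(z)$, with $u$ smooth and $u(0)>0$. By (F1) the entries of $\Pi$ are polynomials in $\log z$ with coefficients meromorphic at $z=0$, and similarly for $\tilde\Pi$.

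Let $\mathcal K=\CC((z))(\ell)$, with $\partial z=1$ and $\partial\ell=1/z$. Its field of constants is $\CC$. Embed $E$ by $\log z\mapsto\ell$. Embed $\tilde E$ by $\tilde z\mapsto z\hat u$ and $\log\tilde z\mapsto\ell+\log\hat u$, where $\hat u$ is the Taylor series of $u$. Condition (a) is the chain rule. Asymptotic expansions in the functions $z^i\log^jz$ are unique. So \eqref{E:rho}, with the denominators cleared, holds in $\mathcal K$. This is (b).

3. The automorphism $\ell\mapsto\ell+2\pi i$ of $\mathcal K$ acts on $E$ by $\mathcal T$ and on $\tilde E$ by $\tilde{\mathcal T}$. It therefore preserves $E\cap\tilde E$, and this field contains both
\[
I_{\hat\mu}/I_{\hat\lambda}\qquad\text{and}\qquad I_{\mathcal T\hat\mu}/I_{\mathcal T\hat\lambda}.
\]
By Corollary~\ref{C:indep} these ratios are algebraically independent unless $\mathcal T$ preserves the plane spanned by $\hat\lambda,\hat\mu$. In that case $\mathcal T$ has determinant one on this plane, so $\Delta$ is meromorphic at $z=0$.

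But $|\Delta|$ is the volume of $T_k$ with respect to the Liouville measure divided by $dH\wedge dK$. Near a point of a saddle circle, $K-k_0$ is the product of two transversal coordinates. So this volume lies between two positive multiples of $|\log z|$, and $\Delta$ is not meromorphic. This proves (c).
\end{proof}

The next two assertions are proved in \S\ref{s:isog} and \S\ref{s:recover}.

\begin{assertion}\label{A:isog}
For linked parameters there is a compact Riemann surface $S$ with nonconstant meromorphic functions $k,\tilde k$ and, outside a finite subset of $S$, a family of isogenies $\sigma:\operatorname{Jac}\Gamma_k\to\operatorname{Jac}\tilde\Gamma_{\tilde k}$. These isogenies multiply the intersection form by a constant, and $\sigma^*\tilde\omega$ is proportional to $\omega$.
\end{assertion}

\begin{assertion}\label{A:recover}
If such a family of isogenies exists, then either $(\kp,a,|b|,h)=(\tilde\kp,\tilde a,|\tilde b|,\tilde h)$, or $\kp=\tilde\kp=b=\tilde b=0$ and $\tilde h=-h$.
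\end{assertion}

\subsection{Classes of flows on nonsingular isoenergy surfaces}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Condition 2) implies 1) and 3) by Lemma~\ref{L:sym}. For the converse implications apply Assertions~\ref{A:link}, \ref{A:isog} and \ref{A:recover}. In the second alternative of Assertion~\ref{A:recover} exactly one of the two molecules has a saddle atom (\S\ref{s:known}). This is impossible by Theorem~\ref{T:nonres}.
\end{proof}

Without a saddle atom an orbital equivalence supplies only the single relation \eqref{E:rho}. The following assertion, proved in \S\ref{s:sharp}, shows that this is not enough.

\begin{assertion}\label{A:sharp}
The class $L_1$ contains surfaces with different triples $(a,|b|,h)$ whose flows are smoothly orbitally equivalent.
\end{assertion}

\subsection{Relation to the classical Kovalevskaya case}

By \cite{Kib}, each of the ten foliations of the classical case also occurs in the compact case. Theorem~\ref{T:main} shows that this does not extend to the flows.

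\begin{corollary}
No nonsingular isoenergy flow of the classical case is topologically conjugate to one of the compact case. If its molecule is not $A$---$A$, it is not smoothly orbitally equivalent to one either.
\end{corollary}

\section{Proofs of the assertions on periods}

\subsection{Proof of Lemma~\ref{L:sep}}\label{s:sep}

1. Put $z_{1,2}=J_1\pm iJ_2$ and $\xi_{1,2}=z_{1,2}^2-2(x_1\pm ix_2)+\kp$. Then $K=\xi_1\xi_2$, and
\begin{equation}\label{E:flows}
\dot z_{1,2}=\pm2i(J_3z_{1,2}-x_3),\qquad \{z_1,K\}=2\xi_1\dot z_2,\qquad \{z_2,K\}=2\xi_2\dot z_1 .
\end{equation}
The four integrals give
\begin{align*}
4J_3^2&=2m-(z_1+z_2)^2+\xi_1+\xi_2,\\
4J_3x_3&=4b-(z_1z_2+\kp)(z_1+z_2)+\xi_1z_2+\xi_2z_1,\\
4x_3^2&=-k-p-z_1^2z_2^2-2\kp z_1z_2+\xi_1z_2^2+\xi_2z_1^2 .
\end{align*}
Let $R=R(z_1,z_2)=-z_1^2z_2^2+2hz_1z_2-4b(z_1+z_2)-k-p$ and $R_j=R(z_j,z_j)$. We obtain
\begin{equation}\label{E:zdot}
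\dot z_j^2=-R_j-\xi_j(z_1-z_2)^2,\qquad \dot z_1\dot z_2=R+\kp(z_1-z_2)^2 .
\end{equation}

2. Introduce Kovalevskaya's variables
\[
t_\pm=h+\frac{R\pm\sqrt{R_1}\sqrt{R_2}}{(z_1-z_2)^2}=m+\frac{\dot z_1\dot z_2\pm\sqrt{R_1}\sqrt{R_2}}{(z_1-z_2)^2},\qquad du_j=\frac{dz_j}{\sqrt{R_j}} .
\]
The polynomial $R$ has the same form as in \cite{Kow}, and Euler's addition formula for it reads $dt_\pm^2=2\varphi(t_\pm)(du_1\mp du_2)^2$. From \eqref{E:flows}, \eqref{E:zdot} and $\xi_1\xi_2=k$ we get
\[
(\dot u_1\mp\dot u_2)^2=-\frac{4P(t_\pm)}{(t_+-t_-)^2},\qquad \{u_1\mp u_2,K\}=-2(t_\mp-m)(\dot u_1\mp\dot u_2).
\]
Hence the points $(t_\pm,y_\pm)$ with $y_\pm=\pm(t_+-t_-)\dot t_\pm$ lie on $\Gamma_k$, and $\{t_\pm,K\}=-2(t_\mp-m)\dot t_\pm$. Use the integrals of $\omega$ and $(t-m)\omega$ as coordinates on the Jacobian. The Abel image of this pair of points moves with velocity $(0,1)$ under the flow of $H$, and with velocity $(2,0)$ under the flow of $K$.

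3. These formulas make sense at a generic point of every Liouville torus. Indeed, if $J_2\equiv0$ on the torus, then $\dot z_1$ is both real and imaginary, and so $R_1\equiv0$. If $R_1\equiv0$, then $z_1$ is constant and $x_3=J_3z_1$. The integrals $H,f_1$ then express $x_1$ and $x_2^2$ through $J_3$, which is impossible on a surface. Where $J_2R_1\ne0$, equations \eqref{E:zdot} and $\xi_1\xi_2=k$ leave finitely many points over a given $z_1$. So the projection of the torus to the $z_1$-plane has interior points. As $t_\pm$ are branches of a nonconstant algebraic function of $z_1,z_2$, generically $\Phi(t_\pm)\ne0$.

4. Consider the coefficients of $(t-t_+)(t-t_-)$ and of the line through the points $(t_\pm,y_\pm)$. They are rational functions of $(\mathbf J,\mathbf x)$. They are also Abelian functions which separate generic points of the Jacobian. Pull them back to $\RR^2$ by the action. The two descriptions agree on an open set, and hence everywhere. So for every period of the action the vector $(2T_K,T_H)$ belongs to the period lattice of $\Gamma_k$. This defines an injective homomorphism. It is continuous in $k$, and hence locally constant. Lemma~\ref{L:sep} is proved.

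\subsection{Curves close to a curve with two nodes}

An affine change of $t$ and a rescaling of $y$ do not affect $B$ or $A_1/A_2$. So we move the isolated root to zero and consider
\[
y^2=tD_1D_2,\qquad D_j=(t-c_j)^2-g_j ,
\]
where $c_1,c_2$ are distinct and nonzero and $g_1,g_2$ are small. Fix $w_j=\sqrt{c_j}$. Let $\mathsf a_j$ go around $c_j$ on the sheet where $y\approx w_j(t-c_1)(t-c_2)$.

\begin{lemma}\label{L:nodes}
The functions $B_{jj}-\log g_j$, $B_{12}$ and $A_1/A_2$ are holomorphic in $c_1,c_2,g_1,g_2$. Up to terms of second order in $g_1,g_2$, and for $(i,j)=(1,2),(2,1)$,
\begin{gather*}
B_{ii}=\log\frac{g_i}{64c_i^2}+\frac{5g_i}{8c_i^2}+\frac{c_ig_j}{c_j(c_i-c_j)^2},\\
B_{12}=2\log\frac{w_1-w_2}{w_1+w_2}-\sum_{(i,j)}\frac{g_iw_j}{w_i(c_i-c_j)}\Big(\frac3{4c_i}+\frac1{2(c_i-c_j)}\Big),\\
\frac{A_1}{A_2}=-\frac{w_2}{w_1}\,(1+\alpha_{12}-\alpha_{21}),\qquad \alpha_{ij}=\frac{g_i}4\Big(\frac3{4c_i^2}+\frac1{c_i(c_i-c_j)}\Big).
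\end{gather*}
The branches of the logarithms correspond to the choice of $\mathsf b_1,\mathsf b_2$.
\end{lemma}

\begin{proof}
For $F$ holomorphic near $c_1$,
\begin{equation}\label{E:res}
\frac1{2\pi i}\oint_{\mathsf a_1}\frac{F\,dt}{\sqrt{D_1}}=F(c_1)+\frac{g_1}4F''(c_1)+O(g_1^2).
\end{equation}
Taking $F=(tD_2)^{-1/2}$ we find, to first order,
\[
A_1=\frac1{w_1(c_1-c_2)}\Big(1+\alpha_{12}+\frac{g_1+g_2}{2(c_1-c_2)^2}\Big).
\]
This and the symmetric formula give $A_1/A_2$.

Write $v_j=\Lambda_j(t)\,dt/y=F_j\,dt/\sqrt{D_1}$. The linear polynomials $\Lambda_j$ are holomorphic in the parameters. Rauch's formula \cite{Rauch} for the variation of a branch point $e$ is
\[
\frac{\partial B_{ij}}{\partial e}=\frac{2\Lambda_i(e)\Lambda_j(e)}{(tD_1D_2)'(e)}.
\]
It gives
\[
g_1\frac{\partial B_{ij}}{\partial g_1}=\frac12\sum_\pm(F_iF_j)(c_1\pm\sqrt{g_1}).
\]
By \eqref{E:res}, $F_j(c_1)=\delta_{1j}-\frac14g_1F_j''(c_1)+O(g_1^2)$. Together with the symmetric formulas, this proves the holomorphy. It also shows that the coefficients of $g_1$ in $B_{11},B_{12},B_{22}$ are the values at $c_1$ of
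\[
\tfrac12F_1''+(F_1')^2,\qquad \tfrac14F_2''+F_1'F_2',\qquad (F_2')^2 .
\]
For $g_1=g_2=0$ we have $F_1=w_1/\sqrt t$ and $F_2=w_2(t-c_1)/(\sqrt t\,(t-c_2))$. This gives the linear terms.

The leading terms are the usual degeneration formulas \cite[Ch.~III]{Fay}. For $g_2=0$, the entry $B_{11}$ is the period of the elliptic curve $y^2=tD_1$. So $e^{B_{11}}$ is the square of its Jacobi nome, which is asymptotic to $g_1/(64c_1^2)$. For $g_1=g_2=0$ and $t=w^2$, the entry $B_{12}$ is the integral of $v_1=d\log\frac{w-w_1}{w+w_1}$ from $-w_2$ to $w_2$.
\end{proof}

\subsection{Proof of Assertion~\ref{A:exp}}\label{s:infty}

1. The roots of $P$ are $m\pm r_1$, where $r_1^2=k$. For large $k$ write the roots of $\varphi$ as $-2\eta$ and $h+\eta\pm r_2$, where $\eta\to0$ and $r_2/r_1\to1$. Then
\[
r_2^2=k+p-2h\eta-3\eta^2,\qquad \eta=\frac{\beta}{k+p-(h+2\eta)^2}.
\]
Take $\ep=2/(r_1+r_2)$ as a local coordinate. Since $\ep^{-2}=k+p/2+O(\ep^2)$,
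\[
\eta=\beta\ep^2+\beta(h^2-p/2)\ep^4+O(\ep^6).
\]
In the variable $\ep(t+2\eta)$ the curve has the form of Lemma~\ref{L:nodes}, with
\[
c_{1,2}=s\pm1,\qquad s=\big(n+\tfrac52\eta\big)\ep,\qquad g_{1,2}=\frac{\ep^2}4\Big(\kp+\eta\pm\frac\ep2(p-2h\eta-3\eta^2)\Big)^2 .
\]
For $\kp=0$ we have $p=-2$. So in both cases $g_1g_2\ne0$ for small $\ep\ne0$, and the curve has genus two. Write $g_{1,2}=ge^{\pm l}$. Then $s=n\ep+\frac52\beta\ep^3+\dots$, and
\begin{align*}
\kp=1:&\quad g=\tfrac14\ep^2\big(1+(2\beta-\tfrac14p^2)\ep^2+\dots\big),\\
&\quad l=p\ep+\big(\tfrac1{12}p^3-(2h+p)\beta\big)\ep^3+\dots;\\
\kp=0:&\quad g=\tfrac14\ep^4\big(1+(2h\beta-\beta^2)\ep^2+\dots\big),\\
&\quad l=-2\beta\ep-2\beta\big(1+h^2-h\beta+\tfrac13\beta^2\big)\ep^3+\dots
\end{align*}

2. Choose $w_1=\sqrt{1+s}$ and $w_2=i\sqrt{1-s}$. Then $\frac{w_1-w_2}{w_1+w_2}=-ie^{i\arcsin s}$. Modulo $\ep^4$, Lemma~\ref{L:nodes} gives
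\begin{align*}
B_{11}-B_{22}&=(2l-4s)\big(1+\tfrac78g\big)-\tfrac43s^3,\\
B_{12}+\pi i&=i\big(2s+\tfrac13s^3-g(l-\tfrac74s)\big),\\
\log\big(A_2/(iA_1)\big)&=s+\tfrac13s^3+g\big(s-\tfrac58l\big),\\
Z&=2\log(g/64)+2s^2+\tfrac34g .
\end{align*}
Since $W=2\tanh\big(\frac12\log(A_2/(iA_1))\big)$, we obtain, modulo $\ep^4$,
\begin{equation}\label{E:XYW}
\begin{gathered}
W=s+\tfrac14s^3+g\big(s-\tfrac58l\big),\qquad Y=l-\tfrac13s^3-\tfrac18gl,\\
X-Y+4W=\tfrac13s^3+\tfrac12g(s-l).
\end{gathered}
\end{equation}

3. Define $q$ by the formula for $Z$ in the assertion. Then $q=\ep+q_3\ep^3+O(\ep^4)$, where
\[
q_3=\beta-\tfrac18p^2+\tfrac12n^2+\tfrac3{64}\quad(\kp=1),\qquad q_3=\tfrac14(h^2+2h\beta-\beta^2)\quad(\kp=0).
\]
Substituting $\ep=q-q_3q^3+O(q^4)$ in \eqref{E:XYW} gives Table~\ref{Tab}. Assertion~\ref{A:exp} is proved.

\subsection{Proof of Assertion~\ref{A:isog}}\label{s:isog}

Items 1 and 2 follow \cite{Ax,BCFN}.

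1. Let $\mathcal M=E\tilde E\subset\mathcal K$. By Assertion~\ref{A:mon} and condition (c), its transcendence degree over $\CC$ is at most $11+11-2=20$. Let $\rho$ be the nonconstant common ratio in (b), and replace $\partial$ by $(\partial\rho)^{-1}\partial$. On $E$ this derivation is $(d\rho/dk)^{-1}d/dk$, and similarly on $\tilde E$. So it preserves $\mathcal M$.

Consider the matrices of K\"ahler differentials of $\mathcal M$ over $\CC$
\[
\vartheta=\Pi^{-1}(d\Pi-\Omega\Pi\,dk),\qquad \tilde\vartheta=\tilde\Pi^{-1}(d\tilde\Pi-\tilde\Omega\tilde\Pi\,d\tilde k).
\]
Let $\mathcal J$ be the standard symplectic matrix. The matrix $\Pi\mathcal J\Pi^T$ is monodromy invariant, and hence rational in $k$. Differentiating it shows that $\vartheta$ takes values in $\mathfrak{sp}_4$. Also $d\vartheta=-\vartheta\wedge\vartheta$ and $\vartheta(\partial)=0$, so the Lie derivative $\mathcal L_\partial\vartheta$ vanishes. The ten components of $\vartheta$ together with $dk$ span the differentials of $E$, and are therefore linearly independent. The same statements hold for $\tilde\vartheta$.

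2. The twenty components of $(\vartheta,\tilde\vartheta)$ lie in the annihilator of $\partial$, which has dimension at most $19$ over $\mathcal M$. Forms killed by $\mathcal L_\partial$ that are dependent over $\mathcal M$ are dependent over $\CC$. To see this, apply $\mathcal L_\partial$ to a shortest relation with one coefficient equal to $1$. Thus
\[
(\vartheta,\tilde\vartheta)=\sum_i e_i\otimes\theta_i,
\]
where the $e_i$ form a basis of a proper complex subspace $\mathfrak h\subset\mathfrak{sp}_4\oplus\mathfrak{sp}_4$, and the forms $\theta_i$ are independent over $\mathcal M$. The identity $\sum e_i\otimes d\theta_i=-\sum_{i<j}[e_i,e_j]\otimes\theta_i\wedge\theta_j$ shows that $\mathfrak h$ is a subalgebra. By item 1 it projects onto both summands.

The algebra $\mathfrak{sp}_4$ is simple and has only inner automorphisms. So $\mathfrak h$ is the graph of conjugation by a constant matrix $\sigma_0$, and $\tilde\vartheta\sigma_0=\sigma_0\vartheta$. The matrix $U=\tilde\Pi\sigma_0\Pi^{-1}$ then satisfies
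\begin{equation}\label{E:gauge}
dU=\tilde\Omega U\,d\tilde k-U\Omega\,dk .
\end{equation}
Hence its entries are algebraic over $\CC(k,\tilde k)$. If $k,\tilde k$ were algebraically independent, fixing a generic $k$ would give an algebraic fundamental solution of $\partial U/\partial\tilde k=\tilde\Omega U$. This contradicts Assertion~\ref{A:mon}. So $\CC(k,\tilde k,U)$ is the function field of a compact Riemann surface $S$.

3. The field $\mathcal M$ is now a finite extension of $E$. We realize it by germs of meromorphic functions on $S$. In this realization $\tilde\Pi$ may differ from a true period matrix by a constant right factor. We replace it by the true one, so that the cycles $\tilde\gamma_j$ in (b) may acquire complex coefficients.

By \eqref{E:gauge} the matrix $\sigma=\tilde\Pi^{-1}U\Pi$ is constant. It intertwines the two monodromy representations over $S$ with finitely many points removed. These representations are rational and have Zariski dense images. By Schur's lemma the intertwiners form a line defined over $\mathbb Q$, so we may rescale $\sigma$ to be integral. The invariant skew form is unique up to a factor, so $\sigma$ multiplies the intersection form by a constant.

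Apply (F2) to the product of the two families. The line of intertwiners is a one-dimensional rational Hodge structure of weight zero, and so has type $(0,0)$. Thus $\sigma$ is induced by isogenies.

4. Let $I^*$ denote the periods of $\sigma^*\tilde\omega$. Condition (b) reads
\[
I_{\gamma_2}\,I^*_{\sigma^{-1}\tilde\gamma_1}-I_{\gamma_1}\,I^*_{\sigma^{-1}\tilde\gamma_2}=0 .
\]
This bilinear form has rank two, so it is not a multiple of the Riemann form. By Corollary~\ref{C:indep}, $\omega$ and $\sigma^*\tilde\omega$ are proportional. Assertion~\ref{A:isog} is proved.

\subsection{Proof of Assertion~\ref{A:recover}}\label{s:recover}

By the \emph{rank} of a point of the base we mean the rank of the logarithm of a unipotent power of its local monodromy. The point $k=\infty$ has rank two.

\begin{lemma}\label{L:finite}
At a finite point $k_0$ of rank two, $\Phi$ has two double roots and one simple root. The quantity $g_j$ attached to a double root vanishes at $k_0$ to order $n_j\in\{1,2\}$. Here $n_j=1$ for a double root of $P$ and for a nonzero double root of $\varphi$. Also $n_j=2$ for a common root of $P$ and $\varphi$ and for a double root of $\varphi$ at zero.
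\end{lemma}

\begin{proof}
Put $\delta=k-k_0$, so that $P=P_0-\delta$ and $\varphi=\varphi_0-\delta t$. Let $t_0$ have multiplicity $i$ in $P_0$ and $j$ in $\varphi_0$. Since \eqref{E:C} has simple roots, $\min(i,j)\le1$. For the same reason, $t_0=0$ and $i\ge1$ imply $j\le1$.

To leading order, the nearby roots of $P$ are $t_0+\mathrm{const}\cdot\delta^{1/i}$. Those of $\varphi$ are $t_0+\mathrm{const}\cdot\delta^{1/j}$ if $t_0\ne0$. If $t_0=0$, they are $0$ and, for $j\ge2$, $\mathrm{const}\cdot\delta^{1/(j-1)}$. The constants are nonzero, and all values of the radicals occur. For $i=j=1$ the velocities $1/P_0'(t_0)$ and $t_0/\varphi_0'(t_0)$ differ, because $C'(t_0)\ne0$. This gives the orders $n_j$. It also shows that within each cluster of colliding roots all differences have the same order in $\delta$.

A power of the monodromy is therefore a product of powers of Dehn twists along the preimages of circles enclosing the clusters. For an odd cluster the preimage is a separating curve, and the twist acts trivially on homology. An even cluster contributes rank one. So rank two requires two even clusters among the five roots.
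\end{proof}

We now prove the assertion. Assume $\kp\ge\tilde\kp$. Take a point of $S$ at which $\tilde k=\infty$, with a local coordinate $z$.

1. \emph{The transformation law.} Since $\sigma$ intertwines the monodromies, the value of $k$ at this point has rank two. Whether it is finite or infinite, \eqref{E:AB} and Lemma~\ref{L:nodes} apply to both curves. The cycles $\mathsf a_1,\mathsf a_2$ span the image of the logarithm of the monodromy. Hence $\sigma\mathsf a_j=\sum_iM_{ij}\tilde{\mathsf a}_i$ for an invertible rational matrix $M$, and $\sigma^*\tilde v_i=\sum_jM_{ij}v_j$.

Let $\sigma$ multiply the intersection form by $1/r$. Then $\sigma^{-1}\tilde{\mathsf b}_i$ equals $r\sum_jM_{ij}\mathsf b_j$ plus a rational combination of $\mathsf a_1,\mathsf a_2$. Therefore
\begin{equation}\label{E:law}
\tilde B=rMBM^T+2\pi iB_0,\qquad M^T\tilde A\ \text{ is proportional to }\ A,
\end{equation}
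where $B_0$ is a constant rational matrix.

2. \emph{The value of $k$ is infinite.} Suppose that it is finite. The coefficients of $\log z$ in \eqref{E:law} show that $M\operatorname{diag}(n_1,n_2)M^T$ is a rational scalar matrix. So $n_1n_2$ is a square. Hence $n_1=n_2$, and $M$ is a multiple of an orthogonal matrix.

By Assertion~\ref{A:exp}, $(\tilde A_2/\tilde A_1)^2\to-1$, and the trace-free part of $\operatorname{Re}\tilde B$ tends to zero. By \eqref{E:law} the same holds for $A$ and $B$. Lemma~\ref{L:nodes} then gives $c_1+c_2=0$ and $|g_1/g_2|\to1$ at our point. In particular, the simple root $e$ of $\Phi$ is the midpoint of the two double roots. There are three cases.

\begin{itemize}
\item $n_1=n_2=1$. Then $k_0=0$, $P=(t-m)^2$ and $\varphi=(t-c)^2(t-e)$, where $c\ne0$ and $e$ are real and $m+c=2e$. The quantities $g_j$ are asymptotic to $\delta$ and $c\delta/(c-e)$. So $e=0$ or $e=2c$. Accordingly $C=4ct^2$ or $C=-2ct^2+4c^2t+2c^3$. By \eqref{E:C} both contradict $a>0$.
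\item $n_1=n_2=2$, with $\varphi=t^2(t-c)$ and $P=(t-c)(t-e)$. Then $c=2h$ is real and $e=c/2$. So $C=-\frac c2t(t-c)$, which again contradicts $a>0$.
\item $n_1=n_2=2$, and $P$ divides $\varphi$. Then $\kp=1$, $C=2P$ and $\varphi=(t-2)P$. So $a=m=e=2$ and $h=3$. This level is excluded by Remark~\ref{R:excl}.
\end{itemize}

3. \emph{Comparison of the expansions.} Thus $k=\tilde k=\infty$. As before, $M$ is a multiple of a real orthogonal matrix. Put $u_\pm=(1,\pm i)^T$. The column $A$ is proportional to $u_+-\frac12Wu_-$, and similarly for $\tilde A$. Passing to the limit, we see that $u_+$ is an eigenvector of $M^T$. So $M^Tu_+=\alpha u_+$ and $M^Tu_-=\bar\alpha u_-$ for some $\alpha\ne0$.

Up to additive constants, $2X=u_+^TBu_+$ and $2Y=u_-^TBu_-$. Also $Z=u_+^TBu_-$. Put $\chi=\alpha/\bar\alpha$ and $\nu=r|\alpha|^2$. Since $X,Y,\tilde X,\tilde Y$ vanish at our point, \eqref{E:law} becomes
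\[
\tilde W=\chi W,\qquad \tilde X=\nu\chi X,\qquad \tilde Y=\nu\chi^{-1}Y,\qquad \tilde Z-\nu Z=\mathrm{const}\in i\RR .
\]
By Table~\ref{Tab} and Remark~\ref{R:excl}, $(X_1,Y_1,W_1)\ne0$ for both families. So $q$ and $\tilde q$ vanish to the same order. The relation between $Z$ and $\tilde Z$ now gives $\nu=1$ and $\tilde q=\zeta q$ if $\kp=\tilde\kp$. It gives $\nu=2$ and $\tilde q=\zeta q/4$ if $\kp=1$ and $\tilde\kp=0$. In both cases $\zeta$ is a constant with $|\zeta|=1$. Hence for $j=1,3$
\begin{equation}\label{E:coef}
(\zeta/\nu^2)^j\,\big(\tilde W_j,\ \tilde X_j,\ \tilde Y_j\big)=\big(\chi W_j,\ \nu\chi X_j,\ \nu\chi^{-1}Y_j\big).
\end{equation}

4. \emph{The case $\kp=\tilde\kp=1$.} Here $X_1+2W_1=-4a<0$. So $\zeta\tilde a=\chi a$, which gives $\zeta=\chi$ and $\tilde a=a$. The equation for $W_1$ gives $\tilde n=n$. Hence $\tilde h=h$ and $\tilde p=p$.

If $p\ne0$, the equation for $Y_1$ gives $\zeta^2=1$. Then $\tilde W_3=W_3$ and $\tilde Y_3=Y_3$, that is,
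\[
\big(\tfrac52-n\big)(\tilde\beta-\beta)=(h+p)(\tilde\beta-\beta)=0 .
\]
The factors $\frac52-n$ and $h+p$ vanish together only on the excluded level $a=2$, $h=3$. So $\tilde\beta=\beta$.

If $p=0$, then $h>n=2a>0$ and $|Y_3|=2h\beta+n^3/3$. The equality $|\tilde Y_3|=|Y_3|$ again gives $\tilde\beta=\beta$.

5. \emph{The case $\kp=\tilde\kp=0$.} Here $X_1+4W_1=-2\beta$ and $W_1=h$. So $\zeta\tilde\beta=\chi\beta$ and $\zeta\tilde h=\chi h$. Thus $\tilde\beta=\beta$. If $\beta>0$, then $\zeta=\chi$ and $\tilde h=h$. If $\beta=0$, then $\tilde h=\pm h$.

6. \emph{The case $\kp=1$, $\tilde\kp=0$.} By \eqref{E:coef}, $\frac\zeta4(\tilde X_1+4\tilde W_1)=2\chi(X_1+2W_1)$, that is, $\zeta\tilde\beta=16\chi a$. So $\zeta=\chi$ and $\tilde\beta=16a$. The equations for $W_1$ and $Y_1$ give $\tilde h=4n$ and $p=-4a\chi^2$. In particular, $\chi^2=\pm1$.

If $\chi^2=1$, then $n=\tilde h=0$ and $(\tilde W_3,\tilde X_3,\tilde Y_3)=64(W_3,2X_3,2Y_3)$. Table~\ref{Tab} gives
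\[
0=\tilde X_3-\tilde Y_3+4\tilde W_3=128(X_3-Y_3+2W_3)=-128\big(5\beta+\tfrac34a\big)<0 .
\]
If $\chi^2=-1$, then $n=p=4a>0$, $\tilde h=\tilde\beta=4n$ and $\tilde Y_3=128Y_3$. Table~\ref{Tab} gives
\[
-8n=-256(h+n)\beta-80n^3-10n<-10n .
\]
Both are impossible. Assertion~\ref{A:recover} is proved.

\subsection{Proof of Assertion~\ref{A:sharp}}\label{s:sharp}

1. Let $\kp=1$. On $M_{1,0}$ the function $H$ attains its minimum only at $\mathbf J=0$, $\mathbf x=(-1,0,0)$. Up to higher order terms,
\[
H=-2+V_1+V_2,\quad K=9-6V_1-2V_2,\qquad V_1=2J_2^2+x_3^2,\quad V_2=3J_3^2+x_2^2 .
\]
This is a nondegenerate centre-centre point. We use Vey's normal form \cite{Vey}, in its version with parameters (see \cite{KO}). It gives analytic symplectic coordinates $\zeta_1,\zeta_2\in\CC$, depending analytically on $(a,b)$, in which $(H,K)$ is a locally invertible function of the actions $|\zeta_j|^2/2$. The periods $T_H,T_K$ are $2\pi$ times the derivatives of the actions in $h,k$. So these periods and $\rho$ are holomorphic near $(a,b,h,k)=(1,0,-2,9)$. By Lemma~\ref{L:sep}, the cycles $\hat\lambda,\hat\mu$ are invariant under the local monodromy there.

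2. On the line $(a,b,h,k)=(1,0,-2,9+\delta)$ we have $P=(t+3)^2-9-\delta$ and $\varphi=t((t+2)^2-\delta)$. Modulo $\delta^2$, the data of Lemma~\ref{L:nodes} are
\[
c_1=4+\delta/6,\qquad c_2=6+\delta/4,\qquad g_1=\delta,\qquad g_2=0 .
\]
The invariant cycles are the combinations of $\mathsf a_1,\mathsf a_2$. So $\rho$ is an invertible fractional linear function of $A_1/A_2$. The lemma gives $\frac{d}{d\delta}\log(A_1/A_2)=-\frac5{256}$ at $\delta=0$. Thus $\partial\rho/\partial k\ne0$ near our point.

3. Let $(a,b)$ be close to $(1,0)$ with $b>0$, and let $h$ be slightly above the minimum of $H$. Then $Q_{a,b,h}$ is a small sphere of class $L_1$. Project it radially onto $|\zeta_1|^2+|\zeta_2|^2=1$, and put $s=|\zeta_1|^2$ and $\phi_j=\arg\zeta_j$. The trajectories become those of the field $\rho(s)\partial_{\phi_1}+\partial_{\phi_2}$, where $\rho$ is smooth on $[0,1]$ and $\rho'\ne0$.

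If two such functions have the same end values, then $F=\tilde\rho^{-1}\circ\rho$ is a diffeomorphism of $[0,1]$ fixing the ends. The map
\[
(\zeta_1,\zeta_2)\mapsto\Big(\zeta_1\sqrt{F(s)/s},\ \zeta_2\sqrt{(1-F(s))/(1-s)}\Big)
\]
is then a smooth orbital equivalence. Finally, the continuous map $(a,b,h)\mapsto(\rho(0),\rho(1))$ from an open subset of $\RR^3$ to $\RR^2$ cannot be injective. Assertion~\ref{A:sharp} is proved.

\begin{table}[!htb]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{|c||c|c|}
\hline
 & $\kp=1$ \ ($n=h-\frac12$, $p=2n-4a$) & $\kp=0$, $a=\frac12$\\
\hline\hline
$W_1$ & $n$ & $h$\\ \hline
$X_1$ & $p-4n$ & $-2\beta-4h$\\ \hline
$Y_1$ & $p$ & $-2\beta$\\ \hline
$W_3$ & $(\frac52-n)\beta-\frac{n^3}4+\frac{np^2}8+\frac{13n}{64}-\frac{5p}{32}$ & $\frac{5\beta}2-\frac{h^2\beta}2+\frac{h\beta^2}4$\\ \hline
$Y_3$ & $-2(h+p)\beta+\frac{5p^3}{24}-\frac{pn^2}2-\frac{n^3}3-\frac{5p}{64}$ & $-2\beta-\frac{h^3}3-\frac{3h^2\beta}2+3h\beta^2-\frac{7\beta^3}6$\\ \hline
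$X_3-Y_3+4W_3$ & $\frac{n^3}3+\frac{n-p}8$ & $\frac{h^3}3$\\ \hline
\end{tabular}
\caption{Coefficients of the expansions at $k=\infty$. Here $\beta=4b^2$.}\label{Tab}
\end{table}

\begin{thebibliography}{99}

\bibitem{Kow} S.~Kowalevski, Sur le probl\`eme de la rotation d'un corps solide autour d'un point fixe, Acta Math. 12 (1889), 177--232.

\bibitem{Kom} I.\,V.~Komarov, Kowalewski basis for the hydrogen atom, Theoret. and Math. Phys. 47 (1981), 320--324.

\bibitem{Kib} V.\,A.~Kibkalo, Topological classification of Liouville foliations for the Kovalevskaya integrable case on the Lie algebra so(4), Sb. Math. 210:5 (2019), 625--662; arXiv:1901.09261.

\bibitem{Kh} M.\,P.~Kharlamov, Bifurcation of common levels of first integrals of the Kovalevskaya problem, J. Appl. Math. Mech. 47 (1983); arXiv:1312.7299.

\bibitem{Koz} I.\,K.~Kozlov, The topology of the Liouville foliation for the Kovalevskaya integrable case on the Lie algebra so(4), Sb. Math. 205:4 (2014), 532--572.

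\bibitem{BF} A.\,V.~Bolsinov, A.\,T.~Fomenko, Integrable Hamiltonian Systems: Geometry, Topology, Classification, Chapman \& Hall/CRC, 2004.

\bibitem{BRF} A.\,V.~Bolsinov, P.\,H.~Richter, A.\,T.~Fomenko, The method of loop molecules and the topology of the Kovalevskaya top, Sb. Math. 191:2 (2000), 151--188.

\bibitem{KibTop} V.~Kibkalo, Topology of isoenergy surfaces of Kovalevskaya integrable case on the Lie algebra so(4), arXiv:1912.05536.

\bibitem{Kib31} V.~Kibkalo, Topological classification of Liouville foliations for the Kovalevskaya integrable case on the Lie algebra so(3,1), arXiv:1812.04164.

\bibitem{BD} A.\,V.~Bolsinov, H.\,R.~Dullin, On Euler case in rigid body dynamics and Jacobi problem, Regul. Chaotic Dyn. 2:1 (1997), 13--25.

\bibitem{Orel} O.\,E.~Orel, The Euler problem in solid body dynamics and the Jacobi problem about geodesics on an ellipsoid are not topologically conjugate, Math. Notes 61:2 (1997), 206--211.

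\bibitem{KK} I.\,V.~Komarov, V.\,B.~Kuznetsov, Kowalewski's top on the Lie algebras o(4), e(3) and o(3,1), J. Phys. A 23 (1990), 841--846.

\bibitem{DRV} H.\,R.~Dullin, P.\,H.~Richter, A.\,P.~Veselov, Action variables of the Kovalevskaya top, Regul. Chaotic Dyn. 3:3 (1998), 18--31.

\bibitem{Bol} A.\,V.~Bolsinov, A smooth trajectory classification of integrable Hamiltonian systems with two degrees of freedom, Sb. Math. 186:1 (1995), 1--27.

\bibitem{BCFN} D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag, J.~Nagloo, A differential approach to Ax--Schanuel,~I, arXiv:2102.03384.

\bibitem{Ax} J.~Ax, On Schanuel's conjectures, Ann. of Math. 93 (1971), 252--268.

\bibitem{Del} P.~Deligne, Th\'eorie de Hodge, II, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem{Rauch} H.\,E.~Rauch, Weierstrass points, branch points, and moduli of Riemann surfaces, Comm. Pure Appl. Math. 12 (1959), 543--560.

\bibitem{Fay} J.\,D.~Fay, Theta Functions on Riemann Surfaces, Lecture Notes in Math. 352, Springer, 1973.

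\bibitem{Vey} J.~Vey, Sur certains syst\`emes dynamiques s\'eparables, Amer. J. Math. 100 (1978), 591--614.

\bibitem{KO} E.\,A.~Kudryavtseva, A.\,A.~Oshemkov, Structurally stable non-degenerate singularities of integrable systems, arXiv:2112.00130.

\end{thebibliography}

\end{document}
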